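\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Sloc}{\Sigma_{\rm loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Minami estimate for off-diagonal disorder]{The Minami estimate and Poisson statistics for random flux, random hopping and lattice gauge models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Minami estimate, with the optimal powers of the volume and of the interval length, for operators on $\Z^d$, $d\geq 2$, whose randomness is entirely off-diagonal. These include the random flux model, the random hopping model, and the covariant Laplacian of a random gauge field with compact connected gauge group. The estimate holds at every nonzero energy, does not use localization, and allows Yang--Mills measures at any coupling. For independent bonds or fluxes, we deduce that throughout the localization region the local eigenvalue statistics are Poisson and the eigenvalues have no degeneracy beyond the one forced by symmetry. As in the work of Hislop, Krishna and Shirley \cite{HKS}, monotonicity is replaced by a Jacobian bound in two random variables and an algebraic count of preimages. We apply this device to the resolvent, and we obtain the Jacobian bound from a dimension count for local solutions.
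\end{abstract}

\maketitle

\tableofcontents

\section{Statement of the problem and results}\label{sec:intro}

We study nearest-neighbor operators
\begin{equation}\label{eq:model}
(H^\omega\psi)(x)=\sum_{y\sim x}T_{xy}\,\psi(y),\qquad \psi\in\ell^2(\Z^d;\F^N),\quad d\geq2,
\end{equation}
with random hopping matrices $T_{xy}$ and no potential, and we show that their rescaled eigenvalues near a localized energy converge to a Poisson process. Here $\F$ is $\R$, $\C$ or the quaternions $\mathbb H$, with scalars acting on the right. Multiplicities, ranks and traces of self-adjoint operators are taken over $\F$, so a Kramers pair counts once. Each bond $b=\{x,x+\e_j\}$ carries a random variable $\omega_b$ with values in a set $Y$, and
\[
T_{x,x+\e_j}=T(\omega_b),\qquad T_{x+\e_j,x}=T(\omega_b)^*.
\]
We write $|x|$ for the maximum norm on $\Z^d$, $\Lambda_L(x)=\{y:|y-x|\leq L\}$ for the cube of radius $L$, and $\Lambda_L=\Lambda_L(0)$. The set of bonds in $\Lambda$ is $\B(\Lambda)$, and $H_\Lambda$ is the compression of $H^\omega$ to $\ell^2(\Lambda;\F^N)$.

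\medskip\noindent
{\bf Hypothesis 1.} \emph{The set $Y\subset\R^m$ is real algebraic and is a compact connected analytic submanifold of dimension $q\geq1$. The map $T:Y\to\F^{N\times N}$ is polynomial, its values are invertible, and the differences $T(t)-T(t')$ span $\F^{N\times N}$ over $\R$.}

\medskip\noindent
Densities always refer to products of the normalized volume measure of $Y$.

\medskip\noindent
{\bf Hypothesis 2.} \emph{There is a constant $K$ with the following property. For every cube $\Lambda$ the variables $(\omega_b)_{b\in\B(\Lambda)}$ have a joint density $\rho_\Lambda$, and for every $F\subset\B(\Lambda)$ there is a probability density $\rho_{\Lambda,F}$, not depending on $(\omega_b)_{b\in F}$, with $\rho_\Lambda\leq K^{|F|}\rho_{\Lambda,F}$.}

\medskip\noindent
{\bf Hypothesis 3.} \emph{The law of $\omega$ is translation invariant, and the configurations in pairwise disjoint cubes are jointly independent.}

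\medskip
The first example is the \emph{random flux model} on $\Z^2$. Here $\F^N=\C$, $Y=U(1)$, $T(t)=t$, and the fluxes through the plaquettes are iid with a bounded density $\rho$. We take any vector potential with these fluxes and apply iid uniform gauge transformations at the sites, which does not affect spectral properties. Then $\rho_\Lambda$ is the product of $\rho$ over the plaquettes in $\Lambda$. Dropping the plaquettes that contain a bond of $F$ gives Hypothesis 2 with $K=\|\rho\|_\infty^2$. Hypothesis 3 holds because the gauge orbit in a cube is determined by the fluxes in that cube.

The second example is a \emph{lattice gauge field}. Here $Y\neq\{1\}$ is a closed connected group of orthogonal matrices acting irreducibly, $T(t)=t$, and $2d-H^\omega$ is the covariant Laplacian. Compact linear groups are algebraic by Chevalley's theorem. We let $\F$ be the commutant of $Y$. Then $Y$ spans $\F^{N\times N}$ by the double commutant theorem. So do its differences, since the Haar average of $Y$ is zero. For instance, $\F=\C$ for $U(N)$ and $SU(3)$, $\F=\R$ for $SO(3)$, and $\F=\mathbb H$ for $SU(2)$. Bonds that are iid with a bounded density satisfy Hypotheses 2 and 3. Every Gibbs measure of the Wilson action satisfies Hypothesis 2, because the conditional density of $(\omega_b)_{b\in F}$ given the other bonds is at most $e^{C|F|}$. Localized modes of these operators have been observed numerically \cite{GOPSZ}.

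The third example is the \emph{random hopping model}, with real iid amplitudes that have a bounded density on $[t_0-t_1,t_0+t_1]\subset(0,\infty)$. We take for $Y$ the unit circle and put $T=t_0+t_1\cos\theta$. The density lifts to a bounded density for $\theta$, and all three hypotheses hold.

For random potentials, Poisson statistics goes back to Molchanov \cite{Mol} and Minami \cite{Min}; see Germinet and Klopp \cite{GK} for many refinements. The decisive ingredient in dimensions $d\geq2$ is Minami's bound on the expected number of pairs of eigenvalues in a short interval. Its proofs \cite{Min,GV,BHS,CGK} allow a magnetic field in the background, but they average over an on-site potential of rank one. The extensions to certain alloy potentials \cite{TV} and to Gaussian diagonal blocks \cite{PSSS} also use diagonal disorder. Weaker substitutes are known for potentials of higher rank \cite{HK,IM}. In particular, Dietlein and Elgart \cite{DE} obtained a logarithmic gain over the Wegner bound, and Poisson statistics, at the bottom of the spectrum of continuum alloy models. In one dimension much more is known \cite{Kl2,Han,FZ}, including results for random hopping \cite{Shi,Tri}.

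For off-diagonal disorder in dimensions $d\geq2$, the literature concerns the density of states and localization. Klopp and Nakamura \cite{KN} treated the band edges of the random hopping model. For random fluxes, Nakamura \cite{Na} proved Lifshitz tails, and Klopp, Nakamura, Nakano and Nomura \cite{KNNN} proved localization when the fluxes cancel in neighboring pairs. The closest work is that of Erd\H{o}s and Hasler \cite{EH}. For independent fluxes with $C^2$ densities supported away from $0$ and $\pi$, they proved the Wegner bound $C|I||\Lambda|^4$ at energies $|E|>\sqrt8$, and localization at the band edges. To our knowledge, neither a Minami estimate nor Poisson statistics was known for any of the three examples at any energy. The difficulty is that a change of one bond is an indefinite perturbation of rank at least two.

\subsection{Poisson statistics and the Minami estimate}

To form the resolvent $G_\Lambda(z)=(H_\Lambda-z)^{-1}$, we regard $H_\Lambda$ as a real symmetric operator and complexify. With $\tau=\max_Y\|T\|$, we set
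\begin{equation}\label{eq:gamma}
\gamma_{\ell,x}(z)=\tau\sum_{u\in\Lambda_\ell(x)}\ \sum_{u'\notin\Lambda_\ell(x),\,u'\sim u}\|G_{\Lambda_\ell(x)}(z;x,u)\|,
\end{equation}
and $\gamma_{\ell,x}(z)=\infty$ if $z$ is an eigenvalue of $H_{\Lambda_\ell(x)}$.

\begin{defn}\label{def:loc}
The localization region $\Sloc$ is the set of real $E\neq0$ such that, for some $p>d$, the bound $\P\{\gamma_{\ell,0}(E)\geq\frac12\}<\ell^{-p}$ holds for infinitely many $\ell$.
\end{defn}

This is less than what the multiscale analysis or the fractional moment method provides. Hence $\Sloc$ contains every nonzero energy at which one of these methods applies.

The density of states measure is $\nu(I)=\E\tr\chi_I(H^\omega)(0,0)$. We denote by $n(E)$ the derivative of its distribution function, which exists almost everywhere. If $E_j$ are the eigenvalues of $H_{\Lambda_L}$, the local eigenvalue process at $E$ is
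\[
\xi_{L,E}=\sum_j\delta_{|\Lambda_L|(E_j-E)} .
\]

\begin{thm}\label{thm:poisson}
Assume Hypotheses 1--3. Let $E\in\Sloc$ be an energy at which $n(E)$ exists. Then, as $L\to\infty$, the process $\xi_{L,E}$ converges in distribution to the Poisson process on $\R$ with intensity $n(E)\,dt$.
\end{thm}

We derive Theorem \ref{thm:poisson} from the next result, which needs neither localization nor independence. Let $X_\Lambda(I)$ be the number of eigenvalues of $H_\Lambda$ in $I$.

\begin{thm}\label{thm:minami}
Assume Hypotheses 1 and 2. There are constants $\mu,L_0,C$, depending only on $d,Y,T,K$, such that for every cube $\Lambda$ of radius at least $L_0$ and every interval $I=[E-\epsilon,E+\epsilon]$ with $E\neq0$ and $0<\epsilon\leq1$,
\begin{equation}\label{eq:minami}
\E\{X_\Lambda(I)(X_\Lambda(I)-1)\}\leq C|E|^{-2\mu}\,|I|^2|\Lambda|^2 .
\end{equation}
The corresponding first order bound holds at each site $x\in\Lambda$:
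\begin{equation}\label{eq:wegner}
\E\tr\chi_I(H_\Lambda)(x,x)\leq C|E|^{-\mu}\,|I| .
\end{equation}
\end{thm}

Letting $\Lambda\uparrow\Z^d$ in \eqref{eq:wegner} shows that $\nu$ is absolutely continuous on $\R\setminus\{0\}$. So the limit in Theorem \ref{thm:poisson} exists and is nontrivial for $\nu$-almost every $E\in\Sloc$. Our proof gives no explicit value of $\mu$. Some singularity at $E=0$ is unavoidable: the two sublattices of a cube differ in size by one, so $\dim\ker H_\Lambda\geq N$ for all $\omega$.

The method comes from the decorrelation estimate of Hislop, Krishna and Shirley \cite[section 3]{HKS}, which builds on Klopp \cite{Kl1}. They map two random variables to the mean values of two eigenvalue clusters and bound the Jacobian from below. They then change variables, using Harnack's curve theorem to bound the number of preimages uniformly in the volume. Monotonicity plays no role in this step.

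Two changes are needed when the eigenvalues lie in the same interval. First, the mean of a cluster does not see its splitting, so we count the preimages of the resolvent instead. Second, the Jacobian bound in \cite{HKS} comes from a separation of more than $4d$ between the energies. We replace it by the fact that, outside an algebraic set of local configurations, every pair of local solutions is split to first order by some nearby bond.

\subsection{Contents}

Section \ref{sec:variation} contains the deterministic lower bound on the splitting. Theorem \ref{thm:minami} is proved in section \ref{sec:minami}, and Theorem \ref{thm:poisson} in section \ref{sec:poisson}. In section \ref{sec:simple} we show that the spectrum in $\Sloc$ is simple. In section \ref{sec:edges} we verify Definition \ref{def:loc} near $\pm2d$ for gauge fields. This makes the results unconditional at the band edges for uniform fluxes and for Haar distributed bonds.

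\section{Estimates on the splitting of eigenvalues}\label{sec:variation}

In this section and the next, constants depend only on $d,Y,T,K$. We assume $|E|\leq E_*:=2d\tau+1$, since otherwise $X_\Lambda(I)=0$. We write $N_\R=\dim_\R\F^N$, and $|\cdot|$ for the Euclidean norm of a vector or matrix.

We use two groups of facts about semialgebraic sets \cite[sections 2.2, 2.6, 2.8 and 9.3]{BCR}.
\begin{enumerate}
\item[(S1)] A coordinate projection maps a semialgebraic set $A$ onto a semialgebraic set $A'$ with $\dim A'\leq\dim A$. If all fibers have dimension at most $j$, then $\dim A\leq\dim A'+j$. The Zariski closure of $A$ has the same dimension as $A$.
\item[(S2)] ({\L}ojasiewicz inequality.) Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, with $g=0$ wherever $f=0$. Then $|g|^\mu\leq C|f|$ for some $\mu\geq1$ and $C$.
\end{enumerate}

\subsection{The splitting matrix}

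Let $D_1,\dots,D_m$ be the vector fields on $Y$ obtained by projecting the coordinate fields of $\R^m$ orthogonally onto the tangent spaces. They are analytic and semialgebraic, and they span each tangent space. A \emph{direction} is a couple $a=(b,i)$, and $D_a$ denotes $D_i$ acting in the variable $\omega_b$. We write $a\ni y$ if $y$ is an endpoint of $b$.

By a \emph{pair} we mean a function $\Psi=(\phi,\psi):\Lambda\to\F^{N\times2}$. Let $[A]^\circ$ be the traceless part of a Hermitian $2\times2$ matrix $A$. For $a=(b,i)$ with $b=\{x,y\}$ and $y=x+\e_j$, we define
\begin{equation}\label{eq:J}
\begin{split}
J_a(\Psi)&=[\Psi^*(D_aH_\Lambda)\Psi]^\circ\\
&=[\Psi(x)^*D_iT(\omega_b)\Psi(y)+\Psi(y)^*D_iT(\omega_b)^*\Psi(x)]^\circ .
\end{split}
\end{equation}
If $\phi,\psi$ is an orthonormal basis for a double eigenvalue, $J_a$ gives its first order splitting. If $\psi=0$, then $J_a$ gives the velocity of the eigenvalue of $\phi$. In the magnetic case this velocity is the current through $b$. The use of a lower bound on the current in place of monotonicity is due to Erd\H{o}s and Hasler \cite{EH}.

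\begin{lemma}\label{lem:nonconstant}
Let $A,B\in\F^{N\times2}$ be nonzero. None of the maps
\[
t\mapsto T(t)A,\qquad t\mapsto T(t)^*A,\qquad t\mapsto[A^*T(t)B+B^*T(t)^*A]^\circ
\]
is constant on $Y$. For each of them, the level sets and the set where the differential vanishes have dimension at most $q-1$.
\end{lemma}

\begin{proof}
The first two maps are nonconstant by the spanning condition. If the third were constant, then $[A^*MB+B^*M^*A]^\circ=0$ for all $M\in\F^{N\times N}$. Let $u^*$ and $v^*$ be nonzero rows of $A$ and $B$. Taking $M$ with a single nonzero entry, we find that $u\kappa v^*+v\bar\kappa u^*$ is a multiple of the identity for every $\kappa\in\F$. Its quadratic form vanishes on $u^\perp\neq\{0\}$, so it is zero. Now choose $w\in\F^2$ orthogonal to neither $u$ nor $v$, and $\kappa$ with $(w^*u)\kappa(v^*w)=1$. The quadratic form equals $2$ at $w$, a contradiction.

The sets in the last assertion are semialgebraic. They are proper analytic subsets of the connected manifold $Y$, so they have empty interior.
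\end{proof}

\subsection{Local solutions that do not split}

A solution of the eigenvalue equation in a cube is determined by its values near the boundary, as in the argument of Delyon and Souillard \cite{DS}. We compare the number of these boundary values with the number of conditions imposed by $J_a=0$.

\begin{lemma}\label{lem:local}
There are an integer $R$ and a polynomial $Q$, not identically zero on $Y^{\B(\Lambda_R)}$, with the following property. If $E\neq0$ is real and a pair $\Psi$ on $\Lambda_R$ satisfies
\begin{equation}\label{eq:nosplit}
\Psi(0)\neq0,\qquad (H^\omega-E)\Psi=0\ \text{ on }\Lambda_{R-1},\qquad J_a(\Psi)=0\ \text{ for all }a\text{ in }\Lambda_R,
\end{equation}
then $Q(\omega)=0$.
\end{lemma}

\begin{proof}
1. Put $\eta=5^{-d}/(4N_\R)$ and $r_0=4\cdot5^d$. Choose $j$ so large that $R=r_0+4j$ satisfies $(1+\eta)^j>|\Lambda_R|$. Fix a set $S\subset\Lambda_R$ that is the support of some solution of \eqref{eq:nosplit}. Let $Z_S$ be the semialgebraic set of all $\omega$ that admit a solution with support $S$, for some $E\neq0$. There are finitely many $S$, so by (S1) it suffices to prove
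\begin{equation}\label{eq:dim}
\dim Z_S<q\,|\B(\Lambda_R)| .
\end{equation}

\noindent
2. Let $s_r=|S\cap\Lambda_r|$. If $x\in S\cap\Lambda_{R-2}$, the equation at $x+\e_1$ and the invertibility of $T$ give a point $x'\in S$ with $|x'-x|\leq2$ and $x_1'>x_1$. Starting from $0\in S$, we obtain $s_r>r/2$ for $r\leq R$. By the choice of $R$, there is an $r\in[r_0,R-4]$ with $s_{r+4}\leq(1+\eta)s_r$. Let $\theta$ consist of $E$ and the values of $\Psi$ on $S\cap(\Lambda_{r+4}\setminus\Lambda_{r+2})$. It lies in a real vector space $\Theta$ with
\begin{equation}\label{eq:theta}
\dim\Theta\leq1+2N_\R\,\eta\,s_r<5^{-d}s_r .
\end{equation}

\noindent
3. Call a bond \emph{transversal} if it lies in a layer $\{x_1=t\}$. Call a transversal bond \emph{rigid} if its endpoints can be labeled $x,y$ so that $x\in S$ and one of the following holds:
\[
\text{(i)}\ \ y\in S,\qquad\qquad\text{(ii)}\ \ y\notin S\ \text{ and }\ y+\e_1\notin S .
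\]
Thus, if a transversal bond $\{x,y\}$ with $x\in S$ is not rigid, then $y\notin S$ and $y+\e_1\in S$.

We claim that $\Lambda_2(x)$ contains a rigid bond for every $x\in S\cap\Lambda_r$. Suppose not. Then $x+\e_2\notin S$ and $w:=x+\e_1+\e_2\in S$. Next, no transversal neighbor of $w$ is in $S$, and $w+\e_1+\e_2\in S$. Since $w-\e_1\notin S$, the equation at $w$ reads
\[
E\,\Psi(w)=T_{w,w+\e_1}\Psi(w+\e_1).
\]
As $E\neq0$, we get $w+\e_1\in S$. So the bond $\{w+\e_1,w+\e_1+\e_2\}\subset\Lambda_2(x)$ is rigid, which proves the claim.

We apply the claim to the points of $S\cap\Lambda_r$ in the most populated residue class modulo $5\Z^d$. This gives a set $F\subset\B(\Lambda_{r+2})$ of pairwise disjoint rigid bonds, depending only on $S$, with
\begin{equation}\label{eq:F}
|F|\geq5^{-d}s_r .
\end{equation}

\noindent
4. Let $\widetilde Z$ be the semialgebraic set of all $(\theta,\omega)$ arising from solutions with support $S$. We order the coordinates as follows: first $\theta$ and all $\omega_b$ with $b\notin F$, then the $\omega_b$ with $b\in F$ by increasing layer. For $w\in\Lambda_{r+2}$, the equation at $y=w-\e_1$ gives
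\[
\Psi(w)=T_{yw}^{-1}\Big(E\Psi(y)-\sum_{v\sim y,\ v\neq w}T_{yv}\Psi(v)\Big).
\]
Let $b=\{x,y\}\in F$ lie in the layer $t$. By induction on the layer, the coordinates preceding $\omega_b$ determine $\Psi$ on $\Lambda_{r+4}\cap\{x_1\leq t\}$.

In case (i), the matrices $\Psi(x)$ and $\Psi(y)$ are therefore fixed and nonzero. The conditions $J_{(b,i)}(\Psi)=0$ say that the differential of the third map in Lemma \ref{lem:nonconstant} vanishes at $\omega_b$. In case (ii), the equation at $y$ reads
\[
T_{yx}\Psi(x)=-\sum_{v\sim y,\ v\neq x,\,y+\e_1}T_{yv}\Psi(v).
\]
The right side is fixed by the preceding coordinates, because $b$ is the only bond of $F$ containing $y$. So $\omega_b$ lies in a level set of one of the first two maps in Lemma \ref{lem:nonconstant}.

In both cases the preceding coordinates confine $\omega_b$ to a set of dimension at most $q-1$. By (S1),
\[
\dim Z_S\leq\dim\widetilde Z\leq\dim\Theta+q\,|\B(\Lambda_R)|-|F| .
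\]
Together with \eqref{eq:theta} and \eqref{eq:F}, this proves \eqref{eq:dim}.
\end{proof}

\subsection{A lower bound with integrable weights}

We normalize $Q$ so that $|Q|\leq1$ on $Y^{\B(\Lambda_R)}$. We apply (S2) on the compact set of all $(\omega,E,\Psi)$ with $|E|\leq E_*$ and $\max_{\Lambda_R}|\Psi|\leq1$. By Lemma \ref{lem:local}, there is a $\mu\geq1$ such that on this set
\begin{equation}\label{eq:loj}
\big(|Q(\omega)|\,|E|\,|\Psi(0)|\big)^\mu\leq C\sum_{y\in\Lambda_{R-1}}|(H^\omega-E)\Psi(y)|^2+C\sum_{a\text{ in }\Lambda_R}|J_a(\Psi)| .
\end{equation}
The right side is homogeneous of degree two in $\Psi$. Moreover, there is an $\alpha>0$ with
\begin{equation}\label{eq:alpha}
\int_{Y^{\B(\Lambda_R)}}|Q|^{-\alpha}\,d\omega<\infty .
\end{equation}
Indeed, $Q$ is a nonzero analytic function on a compact connected manifold. By the Weierstrass preparation theorem it is locally a nonvanishing function times a monic polynomial in one coordinate.

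The weight $|Q|^{-\mu}$ need not be integrable. We overcome this by applying \eqref{eq:loj} in the best of many disjoint cubes. Fix an integer $k>2$ with $2\mu/(k-2)\leq\alpha$, and put
\[
h=k(2R+1)+R,\qquad L_0=2^{d+1}h+R .
\]
From now on $\Lambda$ is a cube of radius at least $L_0$. Let $Q_x$ be the translate of $Q$ to $\Lambda_R(x)$. We discard the null set on which some $Q_x$ vanishes. For $y\in\Lambda$ we define
\begin{equation}\label{eq:W}
W_y=\max\ \min_{1\leq i\leq k}|Q_{x_i}|^{-\mu}\ \geq1 ,
\end{equation}
where the maximum is over all families of $k$ disjoint cubes $\Lambda_R(x_i)\subset\Lambda\cap\Lambda_{2L_0}(y)$.

\begin{lemma}\label{lem:weights}
Let $y\in\Lambda$ and $b,b'\in\B(\Lambda)$. Then $W_y\leq W_y^*$ for a function $W_y^*$ that depends only on the bonds in $\Lambda\cap\Lambda_{2L_0}(y)$ other than $b,b'$, and satisfies $\int(W^*_y)^2\,d\omega\leq C$.
\end{lemma}

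\begin{proof}
In each family choose $k-2$ cubes that contain neither $b$ nor $b'$. The minimum in \eqref{eq:W} is at most the product of $|Q_{x_i}|^{-\mu/(k-2)}$ over these cubes. This product is square integrable by \eqref{eq:alpha}, since the cubes are disjoint. Let $W_y^*$ be the sum of these products over the boundedly many families.
\end{proof}

\begin{pr}\label{prop:lower}
For every $0<|E|\leq E_*$, every pair $\Psi$ on $\Lambda$, and every $x\in\Lambda$,
\begin{equation}\label{eq:lower}
|\Psi(x)|^2\leq C|E|^{-\mu}\sum_{y\in\Lambda}e^{-2|x-y|}\,W_y\,f_y,
\end{equation}
where $f_y=|(H_\Lambda-E)\Psi(y)|^2+\sum_{a\ni y}|J_a(\Psi)|$.
\end{pr}

\begin{proof}
1. Assume $\Psi\neq0$, let $x_0$ maximize $y\mapsto e^{-|y-x|}|\Psi(y)|$, and normalize so that $|\Psi(x_0)|=1$. Then $|\Psi(x)|\leq e^{-|x-x_0|}$, and $|\Psi(y)|\leq e^{|y-x_0|}$ for all $y$. It suffices to show that
\begin{equation}\label{eq:lower2}
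1\leq C|E|^{-\mu}\sum_{|y-x_0|\leq L_0}W_yf_y .
\end{equation}
Let $c_0>0$ be a constant, chosen in the next step. We may assume that $f_y\leq c_0^2$ for all $y$ in this sum, since otherwise \eqref{eq:lower2} is clear.

\noindent
2. We use a cone property, of the kind found for instance in \cite{LZ}. Let $\mathbf v=\pm\e_j$, and let $u$ and $u+\mathbf v$ lie in $\Lambda\cap\Lambda_{L_0}(x_0)$. Solving $(H_\Lambda-E)\Psi(u+\mathbf v)$ for $\Psi(u)$ gives
\[
|\Psi(u)|\leq C_1\big(\max_{u'}|\Psi(u')|+c_0\big),\qquad C_1\geq1,
\]
where $u'\in\Lambda$ runs over $u+\mathbf v$ and its neighbors other than $u$. We call the passage from $u$ to a maximizing $u'$ a step along $\mathbf v$. It advances by one or two units along $\mathbf v$, and it changes each other coordinate by at most one. Put $c_0=(2C_1)^{-L_0}$. By induction, $|\Psi|\geq(2C_1)^{-i}$ after $i\leq L_0$ steps from $x_0$.

\noindent
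3. Let $\mathbf v_j=\pm\e_j$ point from $x_0$ toward the farther of the two faces of $\Lambda$ normal to $\e_j$. For $j=1,\dots,d$ in turn, make $2^{d-j}h$ steps along $\mathbf v_j$. Then make $h-R=k(2R+1)$ final steps along $\mathbf v_d$.

There are at most $2^dh$ steps in all. So the path stays in $\Lambda_{L_0-R}(x_0)$, at distance at least $R$ from the farther faces. After the $j$th stage, the distance from the nearer face normal to $\e_j$ is at least $2^{d-j}h$, and only $2^{d-j}h-R$ steps remain. Hence the final part of the path is at distance at least $R$ from every face. Taking every $(2R+1)$th point of it, we obtain $k$ disjoint cubes
\[
\Lambda_R(x_i)\subset\Lambda\cap\Lambda_{L_0}(x_0),\qquad|\Psi(x_i)|\geq c_0 .
\]

\noindent
4. Choose $i$ with $|Q_{x_i}|$ maximal. Then $|Q_{x_i}|^{-\mu}\leq W_y$ for all $y\in\Lambda_R(x_i)$. Applying \eqref{eq:loj} to $e^{-L_0}\Psi$ on this cube gives \eqref{eq:lower2}.
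\end{proof}

\section{Proof of Theorem \ref{thm:minami}}\label{sec:minami}

We write $X=X_\Lambda(I)$, $P=\chi_I(H_\Lambda)$ and
\[
M_a=P\,(D_aH_\Lambda)\,P .
\]
The operator $M_a$ is self-adjoint and has rank at most $2N$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm on the complexification of the real space underlying $\ell^2(\Lambda;\F^N)$. We regard the operators as a real Euclidean space with this norm, and we denote by
\[
\|A\wedge B\|=\|A\|_2\,\dist(B,\R A)
\]
the area of the parallelogram spanned by $A$ and $B$. The symbol $\sum_{(y,a)}$ denotes a sum over all sites $y\in\Lambda$ and all directions $a\ni y$ in $\Lambda$. It has at most $C|\Lambda|$ terms.

\subsection{Reduction to Jacobians}

As in \cite{CGK}, we estimate the factors $X$ and $X-1$ one after the other.

\begin{lemma}\label{lem:reduction}
For every $x\in\Lambda$,
\begin{equation}\label{eq:first}
\tr P(x,x)\leq C|E|^{-\mu}\sum_{(y,a)}e^{-2|x-y|}\,W_y\,(\epsilon+\|M_a\|_2),
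\end{equation}
and for every direction $a$,
\begin{equation}\label{eq:second}
X-1\leq C\,\Gamma_a,\qquad\Gamma_a:=|E|^{-\mu}\sum_{(y',a')}W_{y'}\big(\epsilon+\dist(M_{a'},\R M_a)\big).
\end{equation}
\end{lemma}

\begin{proof}
1. Let $(\phi_j)$ be an orthonormal family in $\Ran P$. Then
\[
\sum_j|(H_\Lambda-E)\phi_j(y)|^2\leq N\epsilon^2\leq N\epsilon,\qquad
|J_a((\phi_j,0))|\leq|\phi_j^*M_a\phi_j| .
\]
Also $\sum_j|\phi_j^*M\phi_j|\leq C\|M\|_2$ for every self-adjoint $M$ of rank at most $4N$. We apply \eqref{eq:lower} to the pairs $(\phi_j,0)$ and sum over a basis of $\Ran P$. This gives \eqref{eq:first}.

\noindent
2. Fix $a$. For each $a'$ choose $t_{a'}\in\R$ minimizing the norm of $\widetilde M_{a'}=M_{a'}-t_{a'}M_a$. The space $\Ran P\cap\ker M_a$ has dimension at least $X-2N$, and $M_{a'}=\widetilde M_{a'}$ on it. We repeat step 1 with a basis of this space and sum over $x$, to get
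\begin{equation}\label{eq:largeX}
X-2N\leq C\,\Gamma_a .
\end{equation}

\noindent
3. Suppose $X\geq2$. We claim that there is a pair $\Psi\neq0$ with columns in $\Ran P$ and $[\Psi^*M_a\Psi]^\circ=0$. Let $v_1,v_2\in\Ran P$ be orthonormal eigenvectors of $M_a$, with eigenvalues $\lambda_1,\lambda_2$. If $\lambda_1\lambda_2>0$, take $\Psi=(|\lambda_1|^{-1/2}v_1,|\lambda_2|^{-1/2}v_2)$. Otherwise some nonzero real combination $\phi$ of $v_1$ and $v_2$ has $\phi^*M_a\phi=0$, and we take $\Psi=(\phi,0)$.

Normalize so that $\sum_x|\Psi(x)|^2=1$. Then
\[
|J_{a'}(\Psi)|=|[\Psi^*\widetilde M_{a'}\Psi]^\circ|\leq\dist(M_{a'},\R M_a),\qquad|(H_\Lambda-E)\Psi(y)|^2\leq\epsilon^2 .
\]
Summing \eqref{eq:lower} over $x$ gives $1\leq C\Gamma_a$. With \eqref{eq:largeX}, this proves \eqref{eq:second} for $X\geq2$. For $X\leq1$ there is nothing to prove.
\end{proof}

We sum \eqref{eq:first} over $x$, multiply by $(X-1)_+$, and use \eqref{eq:second} in each term. Since $\dist(M_{a'},\R M_a)\leq\|M_{a'}\|_2$, we obtain
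\begin{multline}\label{eq:product}
X(X-1)\leq C|E|^{-2\mu}\sum_{(y,a)}\sum_{(y',a')}W_yW_{y'}\\
\times\big(\epsilon^2+\epsilon\|M_a\|_2+\epsilon\|M_{a'}\|_2+\|M_a\wedge M_{a'}\|\big).
\end{multline}

\subsection{Counting preimages}

The next lemma is the change of variables argument of \cite{HKS}. In place of Harnack's theorem we use Milnor's bound \cite{Mil}: a subset of $\R^n$ defined by polynomial equations of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{n-1}$ connected components.

Fix directions $a,a'$ with bonds $b,b'$. The variables of these bonds range over $Y'=Y\times Y$ if $b\neq b'$, and over $Y'=Y$ if $b=b'$.

\begin{lemma}\label{lem:count}
Let $g_1,g_2:Y'\to[-1,1]$ be quotients of real polynomials of degree at most $\Delta$, whose denominators do not vanish on $Y'$. Then
\[
\int_{Y'}|D_ag_1|\leq C_\Delta,\qquad\int_{Y'}|D_ag_1\,D_{a'}g_2-D_ag_2\,D_{a'}g_1|\leq C_\Delta,
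\]
where $C_\Delta$ depends only on $Y$ and $\Delta$.
\end{lemma}

\begin{proof}
Cover $Y'$ by finitely many charts of bounded distortion whose coordinates $t_1,t_2,\dots$ are some of the ambient coordinates. In a chart, the second integrand is at most $C\sum_{i<j}|\partial(g_1,g_2)/\partial(t_i,t_j)|$. Fix $i<j$ and freeze the other coordinates of the chart. By the change of variables formula, the integral of this Jacobian over $(t_i,t_j)$ equals
\[
\int_{[-1,1]^2}\#\{\text{preimages of }s\text{ at which the Jacobian is nonzero}\}\,ds .
\]
By the inverse function theorem, each such preimage is an isolated point of the subset of $Y'$ on which $(g_1,g_2)=s$ and the frozen coordinates have their given values. This subset is defined by polynomial equations of bounded degree. So the number of preimages is bounded by Milnor's theorem. The first integral is treated in the same way, with one free coordinate.
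\end{proof}

\begin{pr}\label{prop:area}
Uniformly in $\Lambda$, $I$ and the variables of the other bonds,
\[
\int_{Y'}\|M_a\|_2\leq C\epsilon,\qquad\int_{Y'}\|M_a\wedge M_{a'}\|\leq C\epsilon^2 .
\]
\end{pr}

\begin{proof}
1. Let $z=E+i\epsilon$ and $G=G_\Lambda(z)$, viewed as a function on $Y'$. Let $H_0$ and $G_0$ be the values of $H_\Lambda$ and $G$ at a fixed point of $Y'$. Let $\Pi$ be the projection onto the endpoints of $b$ and $b'$, and put $V=H_\Lambda-H_0=\Pi V\Pi$. The resolvent identity gives
\begin{equation}\label{eq:krein}
\Phi:=\epsilon(G-G_0)=-\epsilon\,G_0V(1+\Pi G_0V)^{-1}\Pi G_0 .
\end{equation}
The inverse is taken on $\Ran\Pi$, which has complex dimension at most $4N_\R$. It exists because $\det(1+\Pi G_0V)=\det(H_\Lambda-z)/\det(H_0-z)\neq0$.

\noindent
2. By \eqref{eq:krein}, $\Phi$ takes its values in the fixed linear space of operators of the form $G_0\Pi A\Pi G_0$. This space has real dimension at most $32N_\R^2$. Let $g_1,g_2,\dots$ be the coordinates of $\Phi$ in a real orthonormal basis of it. By Cramer's rule they are rational functions of bounded degree, with denominator $|\det(1+\Pi G_0V)|^2$. They are bounded by $4\sqrt{N_\R}$, since $\|\Phi\|\leq2$ and $\Phi$ has rank at most $4N_\R$. The area of a parallelogram is at most the sum of the areas of its projections onto the coordinate planes. Hence Lemma \ref{lem:count} gives
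\begin{equation}\label{eq:areaPhi}
\int_{Y'}\|D_a\Phi\|_2\leq C,\qquad\int_{Y'}\|D_a\Phi\wedge D_{a'}\Phi\|\leq C .
\end{equation}

\noindent
3. We have $D_a\Phi=-\epsilon\,G(D_aH_\Lambda)G$. So at each point of $Y'$, the operators $M_a$ and $M_{a'}$ are the images of $D_a\Phi$ and $D_{a'}\Phi$ under the linear map
\[
A\mapsto-\epsilon^{-1}P(H_\Lambda-z)A(H_\Lambda-z)P .
\]
Since $\|P(H_\Lambda-z)\|\leq\sqrt2\,\epsilon$, this map multiplies lengths by at most $2\epsilon$ and areas by at most $4\epsilon^2$. The proposition now follows from \eqref{eq:areaPhi}.
\end{proof}

\subsection{Estimate of the expectations}

Consider one term of \eqref{eq:product}. Let $F$ be the set of bonds of $\Lambda$ that lie in $\Lambda_{2L_0}(y)$ or in $\Lambda_{2L_0}(y')$. It contains $b$ and $b'$, and $|F|\leq C$. By Hypothesis 2, we may replace $\rho_\Lambda$ by $\rho_{\Lambda,F}$ at the cost of a constant factor. The variables in $F$ are then uniformly distributed, mutually independent, and independent of the others.

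We bound $W_yW_{y'}$ by $W_y^*W_{y'}^*$, using Lemma \ref{lem:weights}. This product does not depend on $\omega_b$ or $\omega_{b'}$, so we can integrate over these variables first by Proposition \ref{prop:area}. The remaining integral of $W_y^*W_{y'}^*$ is bounded, by the Cauchy--Schwarz inequality. Thus
\begin{gather*}
\E\{W_yW_{y'}\}\leq C,\qquad\E\{W_yW_{y'}(\|M_a\|_2+\|M_{a'}\|_2)\}\leq C\epsilon,\\
\E\{W_yW_{y'}\|M_a\wedge M_{a'}\|\}\leq C\epsilon^2 .
\end{gather*}
The sum in \eqref{eq:product} has at most $C|\Lambda|^2$ terms, so \eqref{eq:minami} follows. Since $W_{y'}\geq1$, the same bounds and \eqref{eq:first} give \eqref{eq:wegner}. \qed

\section{Convergence of the local statistics: Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

We assume Hypotheses 1--3. Constants may now depend on $E$ and on the law of $\omega$.

\subsection{Decay of the resolvent}

We extend all kernels by zero. If $\Lambda\supset\Lambda_\ell(x)$, the resolvent identity gives
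\begin{equation}\label{eq:gri}
\|G_\Lambda(z;x,y)-G_{\Lambda_\ell(x)}(z;x,y)\|\leq\gamma_{\ell,x}(z)\max_{|u-x|=\ell+1}\|G_\Lambda(z;u,y)\| .
\end{equation}
Likewise, if $H^\omega\psi=E\psi$ and $\gamma_{\ell,x}(E)<\infty$, then
\begin{equation}\label{eq:edi}
|\psi(x)|\leq\gamma_{\ell,x}(E)\max_{|u-x|=\ell+1}|\psi(u)| .
\end{equation}
The following is a simple fixed energy form of the multiscale analysis \cite{FS,vDK}.

\begin{lemma}\label{lem:msa}
Let $E\in\Sloc$. There are $\zeta>0$, $L_1$ and a complex neighborhood $\mathcal U$ of $E$ such that
\begin{equation}\label{eq:msa}
\P\{\gamma_{L,0}(z)>e^{-L^\zeta}\}\leq e^{-L^\zeta},\qquad z\in\mathcal U,\quad L\geq L_1 .
\end{equation}
In particular, $\Sloc$ is open.
\end{lemma}

\begin{proof}
1. Take $p$ from Definition \ref{def:loc}. Choose $\beta>1$ with $\beta^2d<p$, and put $\zeta=(1-1/\beta)/3$. Let $|z-E|\leq|E|/2$, and call $\Lambda_\ell(x)$ bad if $\gamma_{\ell,x}(z)\geq\frac12$. We claim that the following holds for all $\ell\geq\ell_0$, with $\ell_0$ independent of $z$: if $\Lambda_\ell$ is bad with probability at most $\ell^{-p}$, then the bound in \eqref{eq:msa} holds for $\ell^\beta/2\leq L\leq\ell^{\beta^2}$.

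\noindent
2. Put $s=\lfloor\frac13\sqrt{L/(\ell+1)}\rfloor$, so that $s\geq cL^{3\zeta/2}$. Let $w=(s+1)(\ell+1)$ and $t_j=(2j-1)w$. The annuli
\[
A_j=\{x:t_j-w<|x|\leq t_j+w\},\qquad j=1,\dots,s,
\]
are disjoint subsets of $\Lambda_{L-1}$. By Hypothesis 3, the probability that each of them contains a bad cube is at most $(|\Lambda_L|\ell^{-p})^s\leq2^{-s}$. By \eqref{eq:wegner}, the resolvents of $H_{\Lambda_L}$ and of all $H_{\Lambda_{t_j}}$ at $z$ have norm at most $2^{s/3}$, except with probability $CL^{d+1}2^{-s/3}$.

Outside these two events, choose an $A_j$ containing no bad cube, and let $|y|=L$. If $|u|=t_j+1$, we can apply \eqref{eq:gri} $s$ times inside $A_j$, starting at $u$. This gives $\|G_{\Lambda_L}(z;u,y)\|\leq2^{-s}2^{s/3}$. One more application, with the cube $\Lambda_{t_j}$, yields
\[
\gamma_{L,0}(z)\leq CL^{d}\,\gamma_{t_j,0}(z)\,2^{-2s/3}\leq CL^{2d}\,2^{-s/3}.
\]
The claim follows.

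\noindent
3. Choose $\ell\geq\ell_0$ as in Definition \ref{def:loc}. If $\gamma_{\ell,0}(E)<\frac12$, then $\gamma_{\ell,0}$ is continuous at $E$. By Fatou's lemma, the assumption of the claim holds for all $z$ in a neighborhood $\mathcal U$ of $E$. This proves \eqref{eq:msa} for $\ell^\beta\leq L\leq\ell^{\beta^2}$. For larger $L$ we argue by induction, applying the claim at the scale $\lceil L^{1/\beta}\rceil$.
\end{proof}

\subsection{Reduction to independent cubes}

We follow Minami \cite{Min}. Let $\ell=\lfloor L^{1/2}\rfloor$ and $r=\lfloor L^{1/4}\rfloor$. Choose disjoint cubes $\Lambda^{(1)},\dots,\Lambda^{(N_L)}\subset\Lambda_L$ of radius $\ell$ that cover all but $o(|\Lambda_L|)$ sites. Let $\eta_j$ be the process of the points $|\Lambda_L|(\lambda-E)$, where $\lambda$ runs over the eigenvalues of $H_{\Lambda^{(j)}}$. The $\eta_j$ are iid. We put $\tilde\xi_L=\sum_j\eta_j$.

\begin{lemma}\label{lem:array}
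For every $f\in C_c(\R)$, as $L\to\infty$,
\begin{equation}\label{eq:array}
\E|\xi_{L,E}(f)-\tilde\xi_L(f)|\to0,\qquad\E\,\tilde\xi_L(f)\to n(E)\int f(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
1. We first prove \eqref{eq:array} for $f_w(t)=\im(t-w)^{-1}$, where $\im w>0$. Put $z=E+w/|\Lambda_L|$ and $g_\Lambda(x)=\tr f_z(H_\Lambda)(x,x)\geq0$. Then
\[
\xi_{L,E}(f_w)=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}g_{\Lambda_L}(x),\qquad
\tilde\xi_L(f_w)=\frac1{|\Lambda_L|}\sum_j\sum_{x\in\Lambda^{(j)}}g_{\Lambda^{(j)}}(x).
\]
By \eqref{eq:wegner}, the averaged spectral measure at each site has a bounded density near $E$. Its total mass is $N$. So all the terms $g$ have uniformly bounded expectation for large $L$. We may therefore discard the $o(|\Lambda_L|)$ sites $x$ for which $\Lambda_r(x)$ lies in no $\Lambda^{(j)}$.

Let $\Lambda_r(x)\subset\Lambda^{(j)}$, and let $\Lambda$ be $\Lambda^{(j)}$, $\Lambda_L$ or $\Z^d$. By \eqref{eq:gri} and Lemma \ref{lem:msa},
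\[
\E|g_\Lambda(x)-g_{\Lambda_r(x)}(x)|\leq\frac{C}{\im z}\,\E\min\{\gamma_{r,x}(z),1\}\leq C_wL^de^{-r^\zeta}\to0 .
\]
This proves the first limit. It also shows that $\E\,\tilde\xi_L(f_w)=\int f_z\,d\nu+o(1)$. The integral tends to $\pi n(E)$ by Fatou's theorem on nontangential limits, and $\int f_w\,dt=\pi$.

\noindent
2. The functions $f_w/f_i$ are the Poisson kernels of the circle $\R\cup\{\infty\}$, so their span is dense in the continuous functions on it. Given $f\in C_c(\R)$ and $\delta>0$, there is thus a finite linear combination $\tilde f$ of the $f_w$ with $|f-\tilde f|\leq\delta f_i$. We apply step 1 to $\tilde f$ and to $f_i$, and let $\delta\to0$.
\end{proof}

\subsection{The Laplace functional}

Let $0\leq f\in C_c(\R)$ be supported in a bounded interval $J$, and put $g=1-e^{-f}$. The Bonferroni inequalities give
\[
0\leq\eta_1(g)-\big(1-e^{-\eta_1(f)}\big)\leq\tfrac12\,\eta_1(J)(\eta_1(J)-1).
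\]
By \eqref{eq:minami}, the expectation of the right side is $O(|\Lambda_\ell|^2/|\Lambda_L|^2)=O(N_L^{-2})$. By independence and Lemma \ref{lem:array},
\[
\E\,e^{-\tilde\xi_L(f)}=\Big(1-\frac{\E\,\tilde\xi_L(g)}{N_L}+O(N_L^{-2})\Big)^{N_L}\to\exp\Big(-n(E)\int(1-e^{-f})\,dt\Big).
\]
By \eqref{eq:array}, $\E\,e^{-\xi_{L,E}(f)}$ has the same limit. This is the Laplace functional of the Poisson process with intensity $n(E)\,dt$, which proves Theorem \ref{thm:poisson}. \qed

\section{Simplicity of the eigenvalues}\label{sec:simple}

Klein and Molchanov \cite{KM} observed that a Minami estimate rules out multiple eigenvalues with rapidly decaying eigenfunctions. Their argument gives the following result.

\begin{thm}\label{thm:simple}
Assume Hypotheses 1 and 2. Almost surely, for every real $E\neq0$, the solutions of $H^\omega\psi=E\psi$ that decay faster than any power form a space of dimension at most one over $\F$. If Hypothesis 3 also holds, then almost surely the spectrum in $\Sloc$ is pure point and all eigenvalues in $\Sloc$ are simple over $\F$.
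\end{thm}

\begin{proof}
1. Fix a compact interval $I\not\ni0$. Cover it by $O(L^{2d+2})$ intervals of length $2L^{-2d-2}$, each overlapping the next by half. By \eqref{eq:minami}, the probability that $H_{\Lambda_L}$ has two eigenvalues in $I$ at distance at most $L^{-2d-2}$ is $O(L^{-2})$. Almost surely this happens for only finitely many $L$.

Suppose that an interior point $E$ of $I$ has two independent rapidly decaying solutions. For large $L$, their restrictions to $\Lambda_L$ span a two-dimensional space on which $\|(H_{\Lambda_L}-E)\phi\|\leq L^{-2d-3}\|\phi\|$. Then $H_{\Lambda_L}$ has two eigenvalues within $L^{-2d-3}$ of $E$, a contradiction. Countably many intervals $I$ give the first assertion.

\noindent
2. Assume Hypothesis 3. We pass from fixed energies to intervals by a Chebyshev argument, as in \cite{ETV}. Let $I\not\ni0$ be a compact interval on which \eqref{eq:msa} holds, and put $\delta=e^{-L^\zeta}$ with $L$ large. Except with probability $|I|\delta^{1/2}$, the set $\{E\in I:\gamma_{L,x}(E)>\delta\}$ has measure less than $\delta^{1/2}$. In that case every $E\in I$ lies within $\delta^{1/2}$ of an energy at which $\gamma_{L,x}\leq\delta$. The resolvent identity then gives
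\[
\gamma_{L,x}(E)\leq\delta+CL^d\delta^{1/4}\leq\delta^{1/5}\quad\text{whenever}\quad\dist(E,\sigma(H_{\Lambda_L(x)}))\geq\delta^{1/8}.
\]
By independence and \eqref{eq:wegner}, the probability that some $E\in I$ is within $\delta^{1/8}$ of the spectra of two given disjoint cubes of radius $L$ is at most $CL^{2d}\delta^{1/8}$. By the Borel--Cantelli lemma, almost surely, for every $x_0$ and all large $L$,
\[
\min\{\gamma_{L,x_0}(E),\gamma_{L,x}(E)\}\leq\delta^{1/5}\quad\text{for all }E\in I\text{ and }2L<|x-x_0|\leq2L+2 .
\]

\noindent
3. Let $\psi$ be a polynomially bounded solution at $E\in I$, with $\psi(x_0)\neq0$. By \eqref{eq:edi} at $x_0$, we have $\gamma_{L,x_0}(E)>\delta^{1/5}$ for large $L$. Hence \eqref{eq:edi} at $x$ shows that $\psi$ decays faster than any power. By the generalized eigenfunction expansion \cite{Ber}, spectrally almost every energy admits a nonzero polynomially bounded solution. So the spectrum in $I$ is pure point, and step 1 applies to all its eigenfunctions. Countably many such intervals cover $\Sloc$.
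\end{proof}

\section{Poisson statistics at the band edges for gauge fields}\label{sec:edges}

We now consider the first two examples of section \ref{sec:intro}, in which $Y$ is a compact group and $T(t)=t$. Then $\|H^\omega\|\leq2d$. We verify Definition \ref{def:loc} at $\pm2d$ by a Lifshitz tail argument; for random fluxes, compare Nakamura \cite{Na}.

\begin{thm}\label{thm:edges}
Let $H^\omega$ be a random flux or lattice gauge model satisfying Hypotheses 2 and 3. There is a $\delta>0$ such that the intervals $I_\pm=\pm[2d-\delta,2d]$ lie in $\Sloc$. Hence the eigenvalues in $I_\pm$ are almost surely simple over $\F$, and $\xi_{L,E}$ converges to the Poisson process with intensity $n(E)\,dt$ for Lebesgue almost every $E\in I_\pm$.

If the densities $\rho_\Lambda$ are positive, as for uniform fluxes or Haar distributed bonds, then $n(E)>0$ on a subset of positive measure of every subinterval of $I_\pm$.
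\end{thm}

\begin{proof}
1. For a cube $\Lambda$ put
\[
\mathcal Q_\Lambda(\psi)=\sum_{\{x,y\}\in\B(\Lambda)}|\psi(x)-T_{xy}\psi(y)|^2\leq\psi^*(2d-H_\Lambda)\psi .
\]
Choose finitely many elements of $Y$ with no common nonzero fixed vector. In a sufficiently large cube $\Lambda_s$, place the identity on the bonds of a spanning tree and these elements on other bonds. For this configuration $\mathcal Q_{\Lambda_s}$ is positive definite. Its determinant is analytic in $\omega$, so it is positive definite almost surely. Hence there is a $c>0$ such that, with probability at least $\frac12$, we have $\mathcal Q_{\Lambda_s}(\psi)\geq c\sum_{x\in\Lambda_s}|\psi(x)|^2$ for all $\psi$. Call a cube of radius $s$ with this property frustrated.

\noindent
2. Let $t=\lceil\log\ell\rceil$. By Hypothesis 3, except with probability $|\Lambda_\ell|2^{-c't^d}$, every cube of radius $t$ in $\Lambda_\ell$ contains a frustrated cube. As $d\geq2$, this probability decays faster than any power of $\ell$. Each $x\in\Lambda_\ell$ lies in a cube $\Lambda'\subset\Lambda_\ell$ of radius $t$. Join $x$ to a frustrated cube in $\Lambda'$ by a path of length $O(t)$. Since the $T_{xy}$ are isometries, we get $|\psi(x)|^2\leq Ct\,\mathcal Q_{\Lambda'}(\psi)$. Summing over $x$ gives $H_{\Lambda_\ell}\leq2d-c''t^{-d-1}$.

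The lattice is bipartite, so the spectrum is symmetric and $\|H_{\Lambda_\ell}\|$ obeys the same bound. If $|y|=\ell$, the first $\ell$ terms of the Neumann series for $G_{\Lambda_\ell}(\pm2d;0,y)$ vanish. Therefore
\[
\gamma_{\ell,0}(\pm2d)\leq C\ell^d\,t^{d+1}\Big(1-\frac{c''}{2d\,t^{d+1}}\Big)^\ell\to0 .
\]
Thus $\pm2d\in\Sloc$. Since $\Sloc$ is open, the first part follows from Theorems \ref{thm:poisson} and \ref{thm:simple}.

\noindent
3. Suppose that the densities are positive. Almost surely there are arbitrarily large cubes on which all $T_{xy}$ are arbitrarily close to the identity. By Weyl's criterion, $\sigma(H^\omega)=[-2d,2d]$. If an open interval $I\subset I_\pm$ had $\nu(I)=0$, translation invariance would give $\chi_I(H^\omega)=0$ almost surely, which is impossible. Since $\nu$ is absolutely continuous on $I$ by \eqref{eq:wegner}, the last assertion follows.
\end{proof}

\end{document}
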